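\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Higgs Zeros]{Higgs Zeros of the Charge $n$ Monopole via the Spectral Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work in 1996 indicated that the Higgs field of an $su(2)$ Euclidean monopole can have more zeros than its charge, and a proof was left as an open problem. We give one for every charge $n\ge3$ and show that the excess can be quadratic: there are monopoles with at least $n^2-2n+2$ nondegenerate zeros. These arise from splitting the zero of the axially symmetric monopole, which cannot yield more than $n^2$ points.
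\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper addresses a counting problem: how many zeros can the Higgs field of a charge $n$ BPS monopole have? Topology fixes only their signed count, which is $n$. For critically coupled abelian vortices every zero counts positively \cite{JT}, and the same was long expected of monopoles. Computations by Houghton and Sutcliffe \cite{HS,S96} pointed to zeros of negative index, or \emph{anti-zeros}, and \cite[\S3]{S96} asks for a proof that these exist and for a trace of them in the spectral curve. The difficulty is that one needs the field itself, while the spectral curve, rational map and Nahm data encode it only indirectly. We shall prove that anti-zeros exist in every charge $n\geq3$, and that no linear function of $n$ bounds their number.

Our argument rests on the following earlier work.
\begin{enumerate}[(i)]
\item Hitchin characterized the spectral curves of monopoles and showed how the curve determines the twistor bundle \cite{H82,H83}.
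\item Ward, Prasad and Rossi found the axially symmetric monopoles \cite{W81,PR}, whose regularity is proved in \cite{H83}.
\item Corrigan and Goddard wrote down a transition matrix for the general monopole, subject to $(n-1)^2$ transcendental constraints \cite{CG}. These were studied for small parameters in \cite{ORS}.
\item Braden and Enolski \cite{BE} computed the charge $2$ Higgs field at a point $\boldsymbol x$ from a finite amount of data: the points where the twistor line of $\boldsymbol x$ meets the spectral curve, and one exponential $e^{2\mu_j}$ at each of them. Normalizability in Nahm's construction becomes a pair of linear conditions on these data.
\end{enumerate}
The idea in (iv) is our starting point. We need it for all $n$, at a point where the $2n$ intersections collide in two groups of $n$. We therefore work with contour integrals, which pass smoothly through the collision, and we derive the resulting formula from the twistor bundle instead of the Weyl equation.

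\subsection{Earlier Results}
\subsubsection{Numerical studies}
The tetrahedral $3$-monopole was found numerically to have five zeros and the octahedral $5$-monopole seven, in each case with one anti-zero at the centre \cite{HS,S96}. Along a twisted line scattering of three monopoles up to seven zeros were seen, two of them anti-zeros (\cite{HS}; see also the summary in \cite{HK}). Further evidence from approximate Nahm data is in \cite{S97}. No zero of index below $-1$ was found in \cite{S96}. We know of no published proof that an anti-zero occurs.

\subsubsection{Analytic studies}
The zeros of the charge $2$ monopole on the axis joining its constituents satisfy a transcendental equation given in \cite{BE}. For large charge, the magnetic bag constructions \cite{T,SW} concern where the zeros lie, not whether they outnumber the charge.

\subsubsection{Harmonic polynomials}
The maps $Q(w)+\overline{R(w)}$ of the plane, with $Q,R$ polynomials, also have zeros of both signs. Wilmshurst \cite{Wi} proved that there are at most $n^2$ if $\deg Q=n>\deg R$, and that this is attained with $\deg R=n-1$. For $\deg R=1$ the bound is $3n-2$ \cite{KS}. Lower bounds covering $\deg R=n-2$ are given in \cite{KLS,LS}. We shall see that this last case is contained in the monopole problem.

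\subsection{Overview and Principal Results}
\begin{theorem}\label{count}
Let $n\ge3$.
\begin{enumerate}[(i)]
\item There are charge $n$ monopoles with at least $n^2-2n+2$ nondegenerate zeros, at least $(n-1)(n-2)/2$ of which are anti-zeros.
\item There are charge $n$ monopoles with an isolated zero of index $-(n-2)$.
\item There are charge $3$ monopoles with at least seven nondegenerate zeros, at least two of which are anti-zeros.
\end{enumerate}
\end{theorem}

This comes from a description of how the zero of the axially symmetric monopole breaks up. Put $w=x_1+ix_2$.

\begin{theorem}\label{main}
Let $n\ge3$. There is a ball $U$ about the origin, and a $(4n-1)$-parameter family of charge $n$ monopoles deforming the axially symmetric one, with the following properties.
\begin{enumerate}[(i)]
\item Let $\FF=Q+\overline R$, where $Q$ is monic of degree $n$ and $\deg R=n-2$. The family contains a path $(A_\varepsilon,\Phi_\varepsilon)$, starting from the axially symmetric monopole at $\varepsilon=0$, such that
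\[
\varepsilon^{-n}\,\Phi_\varepsilon(\varepsilon w,\varepsilon^n x_3)\longrightarrow\bigl(\FF(w),\,x_3-\Gamma(w)\bigr)\qquad(\varepsilon\to0^+)
\]
smoothly on compact sets. Here $\Gamma$ is a real polynomial in $w,\bar w$, and $su(2)$ is identified with $\mathbb C\oplus\mathbb R$ by a frame over $U$ that is smooth up to $\varepsilon=0$.
\item If all zeros of $\FF$ are nondegenerate then, for small $\varepsilon>0$, so are those of $\Phi_\varepsilon$ in $U$, and there is an index preserving bijection between the two sets.
\item No member of the family has more than $n^2$ zeros in $U$.
\end{enumerate}
\end{theorem}

Since $4n-1$ is the full number of moduli, the largest number of points into which the axially symmetric zero can split is $n^2-O(n)$. We do not prove an upper bound valid on the whole moduli space.

Section \ref{background} states the results we quote. Section \ref{curves} gives coordinates on the spectral curves near the axially symmetric one, and Section \ref{higgs} expresses the Higgs field in terms of the curve. The Taylor coefficients that matter are evaluated in Section \ref{expansions}. Section \ref{limit} shows by symmetry that they control a scaling limit and proves Theorem \ref{main}. Theorem \ref{count} and the charge $3$ example follow in Section \ref{counting}. Two proofs are postponed to the Appendices.

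\section{Background}\label{background}

A monopole of charge $n$ is a smooth $SU(2)$ connection $A$ and Higgs field $\Phi$ on $\mathbb R^3$ with
\[
D_i\Phi=\tfrac12\epsilon_{ijk}F_{jk},\qquad |\Phi|=1-\frac n{2r}+O(r^{-2}).
\]
The norm comes from $\langle X,Y\rangle=-\frac12\Tr XY$, which we extend complex bilinearly. We orient $su(2)$ so that $\Phi$ has degree $n$ on large spheres. The index of an isolated zero is the degree of $\Phi$ on a small sphere about it, and a zero is nondegenerate if $D\Phi$ is invertible there.

\subsection{The Spectral Curve and Hitchin's Constraints}
Let $(\zeta,\eta)$ be the usual coordinates on $T\PP^1$ and put $\gamma=\eta/\zeta$. The twistor line of $\boldsymbol x$ is
\begin{equation}\label{line}
\gamma=\gamma_{\boldsymbol x}(\zeta):=w\zeta+2x_3-\bar w/\zeta ,
\end{equation}
and the real structure is $\mathfrak J(\zeta,\gamma)=(-1/\bar\zeta,\bar\gamma)$. We cover $T\PP^1$ by $U_+=\{|\zeta|<2\}$ and $U_-=\{|\zeta|>1/2\}$, and $L^s(k)$ is the line bundle whose sections satisfy $u_+=\zeta^ke^{s\gamma}u_-$. Consider curves $\CC$ of the form
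\[
P:=\eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta)=0,\qquad \deg a_k\le2k,
\]
and write $\psi(\zeta,\gamma)=\zeta^{-n}P$.

\begin{theorem}[Hitchin \cite{H82,H83}]\label{hitchin}
Suppose that $\CC$ has no multiple components. It is the spectral curve of a charge $n$ monopole, unique up to gauge equivalence, if and only if
\begin{itemize}
\item[\bf H1] $\mathfrak J(\CC)=\CC$;
\item[\bf H2] $L^2|_\CC$ is trivial and $L(n-1)|_\CC$ is real;
\item[\bf H3] $H^0(\CC,L^s(n-2))=0$ for $0<s<2$.
\end{itemize}
The twistor bundle of the monopole is then the extension of $L^{-1}(n)$ by $L(-n)$ whose class is the image of a trivialization under $H^0(\CC,L^2)\to H^1(T\PP^1,L^2(-2n))$.
\end{theorem}
The same statement holds with $L$ and $L^{-1}$ exchanged, so the sign convention for $L$ is immaterial.

\subsection{Recovering the fields}
Let $G$ be a transition matrix of the twistor bundle. On the line \eqref{line} factorize $G=K_+K_-^{-1}$, with $K_\pm$ holomorphic and invertible on $U_\pm$, and put $K_0=K_+|_{\zeta=0}$, $K_\infty=K_-|_{\zeta=\infty}$. In a complex gauge, and up to a conventional sign of $\Phi$, the monopole is \cite{CFYG,W81,H82}
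\begin{equation}\label{ward}
\begin{aligned}
A_3+i\Phi&=K_0^{-1}\partial_3K_0,& A_w&=K_0^{-1}\partial_wK_0,\\
A_3-i\Phi&=K_\infty^{-1}\partial_3K_\infty,& A_{\bar w}&=K_\infty^{-1}\partial_{\bar w}K_\infty .
\end{aligned}
\end{equation}
Throughout, $[\zeta^k]$ and $[\gamma^k]$ denote Laurent coefficients, and $n\ge2$.

\section{Curves near the Axially Symmetric Curve}\label{curves}

\subsection{Notation}
Put $\sigma=(-1)^n$. The zeros of $e^{2\gamma}+\sigma$ form the set $i\pi(\mathbb Z+\frac{n-1}2)$. Let $\Lambda_0$ consist of the $n$ zeros with $|\nu|<n\pi/2$, and $\Lambda_1$ of the rest. The axially symmetric monopole has spectral curve \cite{H82,H83}
\[
\psi=\Pi(\gamma):=\prod_{\nu\in\Lambda_0}(\gamma-\nu).
\]
We shall use the entire function
\begin{equation}\label{rho0}
\rho_0(\gamma):=\frac{e^\gamma+\sigma e^{-\gamma}}{\Pi(\gamma)}=h_0\prod_{\nu\in\Lambda_1,\ \operatorname{Im}\nu>0}\Bigl(1+\frac{\gamma^2}{|\nu|^2}\Bigr),\qquad h_0>0 .
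\end{equation}
Let $T_0,\dots,T_{n-1}$ be the monic polynomials orthogonal for the form $\sum_{\nu\in\Lambda_0}f(\nu)g(\nu)$. They are the discrete Chebyshev polynomials, rotated onto the imaginary axis. Thus $T_k$ has real coefficients and parity $(-1)^k$, and its zeros are simple and lie between the extreme points of $\Lambda_0$.

\subsection{Coordinates}
A general curve has
\begin{equation}\label{psi}
\psi=\Pi(\gamma)+\sum_{|l|\le n}\zeta^l\psi_l(\gamma),\qquad \deg\psi_l\le n-\max(|l|,1).
\end{equation}
When the $\psi_l$ are small, the curve has $n$ disjoint branches $\gamma=\gamma_\nu(\zeta)\approx\nu$ over the annulus $\frac12<|\zeta|<2$. Following \cite{CG}, let $\Theta(\zeta,\gamma)$ be the polynomial in $\gamma$ of degree less than $n$ with $\Theta(\zeta,\gamma_\nu(\zeta))=\nu$ for all $\nu\in\Lambda_0$. Expand
\[
\Theta=\gamma+\sum_{l\in\mathbb Z}\ \sum_{k=0}^{n-1}\theta_{l,k}\,\zeta^lT_k(\gamma).
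\]

\begin{lemma}\label{coords}
The $\theta_{l,k}$ with $k\ge|l|-1$ are holomorphic coordinates on the space of curves \eqref{psi} near $\Pi$. The other $\theta_{l,k}$ vanish to second order at $\Pi$.
\end{lemma}
\begin{proof}
First order variations at $\Pi$ satisfy $\dot\Theta(\zeta,\nu)=\dot\psi(\zeta,\nu)/\Pi'(\nu)$, that is,
\begin{equation}\label{lin}
\dot\psi=\Pi(\gamma)\sum_{\nu\in\Lambda_0}\frac{\dot\Theta(\zeta,\nu)}{\gamma-\nu}.
\end{equation}
The map $f\mapsto\Pi\sum_\nu f(\nu)/(\gamma-\nu)$ is a bijection of the polynomials of degree less than $n$. Expanding at $\gamma=\infty$, the image of $f$ has degree at most $n-|l|$ exactly when $f$ is orthogonal to the polynomials of degree at most $|l|-2$. This says that $f$ is a combination of the $T_k$ with $k\ge|l|-1$. The inverse function theorem completes the proof.
\end{proof}

We now impose the Corrigan--Goddard constraints
\begin{equation}\label{cg}
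\theta_{l,k}=0\qquad\text{for }k>|l|.
\end{equation}
The $4n-1$ coordinates that remain are $p_0=\theta_{0,0}$ and
\[
\begin{aligned}
p_l&=\theta_{l,l},&\bar p_l&=(-1)^l\theta_{-l,l}&&(1\le l\le n-1),\\
q_l&=\theta_{l,l-1},&\bar q_l&=(-1)^l\theta_{-l,l-1}&&(1\le l\le n).
\end{aligned}
\]
We denote them collectively by $t$. Barred variables, including $\bar w$, are treated as independent complex variables. We call $t$ \emph{real} if $p_0$ is real and the bars are complex conjugates. The involution $\psi\mapsto\overline{\psi\circ\mathfrak J}$ sends $\Theta$ to $\overline{\Theta\circ\mathfrak J}$, so {\bf H1} holds exactly for real $t$.

Write $\Theta=\gamma+f_++f_-$, where $f_+$ collects the terms with $l\geq0$ and $f_-$ those with $l<0$. By \eqref{cg}, $f_+$ is a polynomial in $\eta$ and $f_-$ a polynomial in $\eta/\zeta^2$, holomorphic on $U_+$ and $U_-$ respectively. So $e^\Theta$ is also a transition function for $L$. On $\CC$ we have $e^{2\Theta}=-\sigma$, and hence $(u_+,u_-)=(-\sigma,1)$ trivializes $L^2|_\CC$. In Appendix \ref{appA} we verify the other constraints.

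\begin{proposition}\label{exist}
For small real $t$ the curve is the spectral curve of a monopole.
\end{proposition}

The extension class of Theorem \ref{hitchin} is represented by $(e^{2\Theta}+\sigma)/P$. The twistor bundle therefore has transition matrix
\begin{equation}\label{G}
G=\begin{pmatrix}\zeta^{-n}e^\Theta&\rho\\0&\zeta^ne^{-\Theta}\end{pmatrix},\qquad
\rho=\frac{e^\Theta+\sigma e^{-\Theta}}\psi .
\end{equation}
Here $\rho$ is holomorphic in $\zeta$ on the annulus, in all $\gamma$, and in small complex $t$.

\subsection{Symmetries}
The rotation $w\mapsto\lambda w$, $|\lambda|=1$, replaces $\psi$ and $\Theta$ by $\psi(\lambda\zeta,\gamma)$ and $\Theta(\lambda\zeta,\gamma)$. The reflection $x_3\mapsto-x_3$, which acts on monopoles together with $\Phi\mapsto-\Phi$, replaces them by $\sigma\psi(-\zeta,-\gamma)$ and $-\Theta(-\zeta,-\gamma)$. Both act diagonally on our variables. A variable has \emph{spin} $j$ if the rotation multiplies it by $\lambda^j$, and is \emph{odd} or \emph{even} according to its sign under the reflection:
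\begin{equation}\label{table}
\begin{array}{c|cccc}
&w,\ \bar w&x_3&p_l,\ \bar p_l&q_l,\ \bar q_l\\\hline
\text{spin}&1,\ -1&0&l,\ -l&l,\ -l\\
\text{parity}&\text{even}&\text{odd}&\text{odd}&\text{even}
\end{array}
\end{equation}
In particular, in the Taylor series of $\psi$, $\Theta$ or $\rho$ with respect to $t$, a monomial of spin $l$ is multiplied by $\zeta^l$ times a function of $\gamma$.

\section{The Higgs Field}\label{higgs}
On the line \eqref{line} we have $\Theta=\Theta_++\Theta_-$, where
\[
\Theta_+=x_3+w\zeta+f_+,\qquad\Theta_-=x_3-\bar w/\zeta+f_-
\]
are holomorphic on $U_\pm$. The values of $\eta$ at $\zeta=0$ and of $\eta/\zeta^2$ at $\zeta=\infty$ do not involve $x_3$, so
\begin{equation}\label{d3}
\partial_3\Theta_+(0)=\partial_3\Theta_-(\infty)=1.
\end{equation}
Define
\begin{equation}\label{m}
m(\zeta)=\rho\,e^{\Theta_--\Theta_+}=\frac{e^{2\Theta_-}+\sigma e^{-2\Theta_+}}{\psi}=\sum_km_k\zeta^k ,
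\end{equation}
and consider the polynomials $b$ of degree at most $n$ with
\begin{equation}\label{kernel}
[\zeta^k](mb)=0,\qquad1\le k\le n-1 .
\end{equation}
At $(\boldsymbol x,t)=0$ we have $m=h_0$. So near this point there are unique solutions
\[
b=1+b_1\zeta+\dots+b_{n-1}\zeta^{n-1},\qquad\tilde b=\tilde b_1\zeta+\dots+\tilde b_{n-1}\zeta^{n-1}+\zeta^n,
\]
and they are holomorphic in $(\boldsymbol x,t)$. Put
\[
h=[\zeta^0](mb)=[\zeta^n](m\tilde b),\qquad\kappa_+=[\zeta^n](mb),\qquad\kappa_-=[\zeta^0](m\tilde b).
\]
The two expressions for $h$ agree because each equals $[\zeta^n](mb\tilde b)$. Such Toeplitz quantities go back to \cite{CFYG}.

\begin{theorem}\label{formula}
Wherever $b,\tilde b$ are uniquely determined and $h\ne0$, there is a complex gauge, holomorphic in $(\boldsymbol x,t)$, in which
\begin{equation}\label{Phi}
2i\Phi=\frac1h\begin{pmatrix}-H_0&-H_-\\H_+&H_0\end{pmatrix},\qquad H_0=\partial_3h,\quad H_\pm=(\partial_3\pm2)\kappa_\pm .
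\end{equation}
\end{theorem}
\begin{proof}
With $\tau_3=\operatorname{diag}(1,-1)$ we have
\[
G=e^{\Theta_+\tau_3}\,G'\,e^{\Theta_-\tau_3},\qquad G'=\begin{pmatrix}\zeta^{-n}&m\\0&\zeta^n\end{pmatrix}.
\]
By \eqref{kernel}, $mb=\zeta^nv_+-v_-$ with $v_\pm$ holomorphic on $U_\pm$. This says that $(v_+,b)^T=G'(v_-,\zeta^{-n}b)^T$, and the same holds for $\tilde b$. The two columns give matrices $J_\pm$, holomorphic on $U_\pm$, with $J_+=G'J_-$ and
\[
J_+(0)=\begin{pmatrix}\kappa_+&h\\1&0\end{pmatrix},\qquad J_-(\infty)=\begin{pmatrix}-h&-\kappa_-\\0&1\end{pmatrix}.
\]
By Liouville's theorem $\det J_\pm=-h$. We may thus take $K_\pm=e^{\pm\Theta_\pm\tau_3}J_\pm$. Using \eqref{d3},
\[
K_0^{-1}\partial_3K_0=\begin{pmatrix}-1&0\\H_+/h&1+H_0/h\end{pmatrix},\qquad
K_\infty^{-1}\partial_3K_\infty=\begin{pmatrix}-1+H_0/h&H_-/h\\0&1\end{pmatrix}.
\]
The result follows from \eqref{ward}.
\end{proof}

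\subsection{The points on the twistor line}
Formula \eqref{Phi} has the finite form described in the Introduction. Let $\mathcal P(\zeta)=\zeta^n\psi(\zeta,\gamma_{\boldsymbol x}(\zeta))$, and suppose that it has $2n$ distinct nonzero roots $\zeta_j$. Set $e^{2\mu_j}=\sigma e^{-2\Theta_+(\zeta_j)}$ on $U_+$ and $e^{2\mu_j}=-e^{2\Theta_-(\zeta_j)}$ on $U_-$; these agree on the overlap. Contract the contour for the two terms of \eqref{m} towards $\infty$ and $0$ respectively. This gives
\begin{equation}\label{sum}
m_k=\sum_{j=1}^{2n}\frac{\zeta_j^{\,n-k-1}e^{2\mu_j}}{\mathcal P'(\zeta_j)},\qquad|k|<n .
\end{equation}
For $k=\pm n$ there is one more residue, at $0$ or $\infty$. By \eqref{d3} it is annihilated by $\partial_3\pm2$, and so it drops out of $\Phi$.

When $n=2$, put $c_j=b(\zeta_j)/\mathcal P'(\zeta_j)$. The solutions of \eqref{kernel} then correspond to the vectors with $\sum c_j=\sum c_je^{2\mu_j}=0$, which are the equations for the projector in \cite[\S9]{BE}. At $(\boldsymbol x,t)=0$ half of the roots are at $0$ and half at $\infty$. The terms of \eqref{sum} are singular there, and we expand \eqref{m} instead.

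\section{Expansions}\label{expansions}
From now on $p_0=0$ unless we say otherwise. On the $x_3$-axis of the axially symmetric monopole $m=\rho_0(2x_3)$ is independent of $\zeta$. So for all real $x_3$
\begin{equation}\label{axis}
h=\rho_0(2x_3),\qquad H_0=2\rho_0'(2x_3),\qquad H_\pm=0 .
\end{equation}
By \eqref{rho0} the only zero on this axis is the origin, where $\partial_3H_0\ne0$.

\subsection{Powers of $w$}
Put $B(\gamma)=(1+\sigma e^{-2\gamma})^{-1}$ and, for $1\le l\le n$,
\[
\Pi_l(\gamma)=\Pi(\gamma)\sum_{\nu\in\Lambda_0}\frac{T_{l-1}(\nu)}{\gamma-\nu},
\]
a polynomial of degree $n-l$. Define
\[
y_0=[\gamma^{n+1}]\,(\Pi B),\qquad y_l=[\gamma^{n-l+1}]\,(\Pi_lB+\Pi T_{l-1}B').
\]

\begin{proposition}\label{hol}
Set all variables other than $w,q_1,\dots,q_n$ to zero. Then $H_0=H_-=0$ and
\[
H_+=-2h_0^2\Bigl((n+1)y_0w^n+\sum_{l=1}^n(n-l+1)y_l\,q_lw^{n-l}\Bigr)+O(q^2).
\]
\end{proposition}
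\begin{proof}
Keep $x_3$ for the moment. Every parameter present has positive spin. Hence $f_-=0$, and $m=e^{2x_3}/Y$ contains no negative power of $\zeta$, where
\[
Y(\zeta,\gamma)=e^\Theta/\rho=\psi\,B(\Theta)
\]
is evaluated at $\gamma=2x_3+w\zeta$. It follows that $\tilde b=\zeta^n$, $\kappa_-=0$ and $h=m_0=\rho_0(2x_3)$. Moreover $b$ is the Taylor polynomial of $h/m$ of degree $n-1$, so
\[
\kappa_+=-h^2[\zeta^n](1/m)=-h^2e^{-2x_3}[\zeta^n]Y.
\]
At $x_3=0$ we have $\partial_3h=0$, and therefore $H_+=-2h_0^2[\zeta^n](\partial_\gamma Y)(\zeta,w\zeta)$. Finally, Lemma \ref{coords} and \eqref{lin} give
\[
Y=\Pi B+\sum_lq_l\zeta^l(\Pi_lB+\Pi T_{l-1}B')+O(q^2).\qedhere
\]
\end{proof}

The next lemma is proved in Appendix \ref{appB}, using the transcendence of $\pi$.

\begin{lemma}\label{nonzero}
None of $y_0,\dots,y_n$ vanishes.
\end{lemma}

At $t=0$ the function $m=\rho_0(\gamma_{\boldsymbol x})e^{-w\zeta-\bar w/\zeta}$ is unchanged by $(\zeta,w,\bar w,x_3)\mapsto(1/\zeta,\bar w,w,-x_3)$, and $\zeta\mapsto1/\zeta$ exchanges $\kappa_+$ and $\kappa_-$. So Proposition \ref{hol} also gives
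\begin{equation}\label{antiline}
H_0=H_+=0,\qquad H_-=2h_0^2(n+1)y_0\,\bar w^n\qquad\text{when }t=w=x_3=0 .
\end{equation}

\subsection{Powers of $\bar w$}
The anti-zeros come from terms of second order in the odd parameters.

\begin{proposition}\label{antihol}
Let $1\le j,k\le n-1$ and $l=j+k-n\ge1$. The coefficient of $p_jp_k\bar w^l$ in $H_+$ is nonzero. It equals
\begin{equation}\label{coef}
-4\sigma(-1)^l(l+1)\sum_{\nu\in\Lambda_1}\frac{T_j(\nu)T_k(\nu)}{\Pi(\nu)\,\nu^{l+2}}
\end{equation}
if $j=k$, and twice this if $j\ne k$.
\end{proposition}
\begin{proof}
Set all variables other than $\bar w,x_3,p_1,\dots,p_{n-1}$ to zero. Then $f_-=0$, the line is $\gamma=2x_3-\bar w/\zeta$, and
\[
m=e^{-2x_3}M,\qquad M(\zeta,\gamma)=N/\psi,\qquad N=e^{2\gamma}+\sigma e^{-2f_+}.
\]
Thus $H_+=e^{-2x_3}\partial_3[\zeta^n](Mb)$. We use a superscript $(d)$ for the part of degree $d$ in $p$. The functions $M^{(d)}$ are entire in $\gamma$, and $M^{(0)}=e^\gamma\rho_0(\gamma)$.

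\emph{Step 1: solving \eqref{kernel}.} On the line, $M^{(0)}$ and $1/M^{(0)}$ contain no positive power of $\zeta$, and $M^{(1)}$ contains no power above $\zeta^{n-1}$. Write $M^{(1)}/M^{(0)}=r_++r_-$, where $r_+$ is the part with positive powers; it has degree at most $n-1$. Then $b^{(0)}=1$ and $b^{(1)}=-r_+$, because $M^{(1)}-M^{(0)}r_+=M^{(0)}r_-$ has no positive powers. The parts of $[\zeta^n](Mb)$ of degrees $0$ and $1$ vanish. The part of degree $2$ is
\[
[\zeta^n]\bigl(M^{(2)}-M^{(1)}r_++M^{(0)}b^{(2)}\bigr).
\]
Neither $M^{(0)}b^{(2)}$ nor $M^{(1)}r_-$ contains $\zeta^n$. So this part equals $[\zeta^n]X$, where
\[
X:=M^{(2)}-\frac{(M^{(1)})^2}{M^{(0)}}=\sum_{j,k}p_jp_k\,\zeta^{j+k}X_{jk}(\gamma),\qquad X_{jk}=X_{kj}.
\]
At $x_3=0$ the ordered pair $(j,k)$ therefore contributes
\begin{equation}\label{contrib}
2(l+1)(-\bar w)^l\,p_jp_k\,[\gamma^{l+1}]X_{jk}
\end{equation}
to $H_+$.

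\emph{Step 2: the poles of $X_{jk}$.} By its definition $X_{jk}$ has poles only on $\Lambda_1$, the zero set of $M^{(0)}$. On the other hand, $X=-(M^{(0)})^2(\psi/N)^{(2)}$ gives
\[
X=-\frac{\psi^{(2)}N^{(0)}}{\Pi^2}+\frac{\psi^{(1)}N^{(1)}+\Pi N^{(2)}}{\Pi^2}-\frac{(N^{(1)})^2}{\Pi N^{(0)}},
\]
with $N^{(0)}=e^{2\gamma}+\sigma$ and $N^{(1)}=-2\sigma\sum p_j\zeta^jT_j$. The first term does not contribute to $X_{jk}$, since $j+k>n$ and $\psi$ has no power above $\zeta^n$. By \eqref{psi} and \eqref{cg}, the second contributes a rational function that is $O(\gamma^l)$ at infinity and has poles only on $\Lambda_0$. The third contributes $-4T_jT_k/(\Pi N^{(0)})$, whose residue at $\nu\in\Lambda_1$ is $2\sigma T_j(\nu)T_k(\nu)/\Pi(\nu)$.

\emph{Step 3: summing residues.} On the circles $|\gamma|=\pi(a+n/2)$, $a\in\mathbb N$, the function $1/N^{(0)}$ is uniformly bounded. Hence $\gamma^{-l-2}X_{jk}=O(|\gamma|^{-2})$ there, and its residues sum to zero:
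\[
[\gamma^{l+1}]X_{jk}=-2\sigma\sum_{\nu\in\Lambda_1}\frac{T_j(\nu)T_k(\nu)}{\Pi(\nu)\,\nu^{l+2}} .
\]
With \eqref{contrib} this gives \eqref{coef}. Since $j+k=n+l$, each summand is $\nu^{-2}$ times a quotient of products of factors $1-z/\nu$, where $z$ is a zero of $T_jT_k\Pi$. Every such $z$ is imaginary with $|z|<|\nu|$. So every summand is negative and the sum is not zero.
\end{proof}

\section{The Scaling Limit}\label{limit}

\subsection{Gauge invariant components}
The gauge of Theorem \ref{formula} does not respect the reflection. We therefore use
\[
\phi=\langle\Phi,D_{\bar w}^n\Phi\rangle,\qquad\bar\phi=\langle\Phi,D_w^n\Phi\rangle,\qquad\chi=\langle\Phi,D_3\Phi\rangle .
\]
These are holomorphic in $(\boldsymbol x,t)$ near $0$. For real data $\bar\phi$ is the conjugate of $\phi$, and $\chi$ is real. They are gauge invariant, and a monopole is determined by its curve. Hence $\phi$ is even of spin $n$ and $\chi$ is odd of spin $0$. The same is then true of each monomial in their Taylor series.

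\begin{lemma}\label{frame}
We have $(\phi,\bar\phi,\chi)^T=g\,(H_+,H_-,H_0)^T$, where $g$ is a holomorphic matrix function and $g(0)$ is diagonal and invertible.
\end{lemma}
\begin{proof}
The existence of $g$ is clear from \eqref{Phi}. Let $t=0$. By \eqref{antiline}, on the complex line $w=x_3=0$ the field $\Phi$ is a nonzero constant times $\bar w^nE_{12}$, where $E_{12}$ is the matrix unit. So $D_{\bar w}^n\Phi(0)=\partial_{\bar w}^n\Phi(0)$ is a nonzero multiple of $E_{12}$. Likewise, Proposition \ref{hol} and \eqref{axis} show that $D_w^n\Phi(0)$ and $D_3\Phi(0)$ are nonzero multiples of $E_{21}$ and $\tau_3$.
\end{proof}

For small real $(\boldsymbol x,t)$, then, $(\phi,\chi)\in\mathbb C\oplus\mathbb R$ is $\Phi$ written in a smooth frame. We rescale $\phi$ and $\chi$ by constants so that the coefficients of $w^n$ in $\phi$ and of $x_3$ in $\chi$ are $1$.

\subsection{Weights}
Give the variables the positive weights
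\[
w,\bar w:\ 1,\qquad x_3:\ n,\qquad p_l,\bar p_l:\ n-l,\qquad q_l,\bar q_l:\ l .
\]

\begin{proposition}\label{weights}
Up to terms of weight greater than $n$,
\[
\phi=\mathcal Q(w,q)+\mathcal R(\bar w,\bar q,p),\qquad\chi=x_3-\mathcal G(w,\bar w,t).
\]
Here $\mathcal Q,\mathcal R,\mathcal G$ are polynomials of weight $n$, $\mathcal R$ is homogeneous quadratic in $p$, and $\mathcal G$ vanishes at $t=0$. The monomials $q_lw^{n-l}$ $(1\le l\le n)$ and $p_jp_k\bar w^{j+k-n}$ $(j+k>n)$ have nonzero coefficients in $\phi$.
\end{proposition}
\begin{proof}
A monomial divisible by $x_3$ has weight greater than $n$ unless it is $x_3$ itself, which cannot occur in $\phi$. Take a monomial free of $x_3$, with $\alpha$ factors $p$ and $\beta$ factors $\bar p$. Let $W_+$ be the total weight of its factors $w,q,\bar p$, and $W_-$ that of its factors $\bar w,\bar q,p$. By \eqref{table} its spin is
\[
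W_+-W_-+n(\alpha-\beta).
\]
In $\phi$ the spin is $n$ and $\alpha-\beta$ is even. In $\chi$ the spin is $0$ and $\alpha-\beta$ is odd. In both cases $W_+-W_-$ is an odd multiple of $n$, so the weight $W_++W_-$ is at least $n$.

For a monomial of weight $n$ in $\phi$ there are two possibilities. If $(W_+,W_-)=(n,0)$, then $\alpha=0$ and $\alpha-\beta=0$, so only $w,q$ occur. If $(W_+,W_-)=(0,n)$, then $\beta=0$ and $\alpha-\beta=2$, so only $\bar w,\bar q$ and two factors $p$ occur. In $\chi$, every monomial free of $x_3$ contains a factor $p$ or $\bar p$.

Now $\phi,\bar\phi,\chi$ have no terms of weight less than $n$. By Lemma \ref{frame}, the part of $H_+$ of weight $n$ is therefore a nonzero constant times $\mathcal Q+\mathcal R$. The last assertion follows from Propositions \ref{hol} and \ref{antihol} and Lemma \ref{nonzero}.
\end{proof}

\begin{lemma}\label{onto}
Let $n\geq 3$. For every $\FF$ as in Theorem \ref{main} there is a real $t$ with $\mathcal Q+\mathcal R=\FF$.
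\end{lemma}
\begin{proof}
The coefficient of $w^{n-l}$ in $\mathcal Q$ is a nonzero multiple of $q_l$ plus a polynomial in $q_1,\dots,q_{l-1}$. Choose $q_1,\dots,q_{n-1}$ in turn to match the nonconstant terms of $Q$.

A monomial of $\mathcal R$ is $p_jp_k\bar w^l$ times a monomial in $\bar q$ of weight $j+k-n-l\ge0$. So $l\le n-2$, and $\bar q_n$ does not appear. For $l\geq1$ we have $j,k\ge l+1$, and $p_{l+1}$ enters the coefficient of $\bar w^l$ only through $p_{n-1}p_{l+1}$. The coefficient of $\bar w^{n-2}$ is thus a nonzero multiple of $p_{n-1}^2$, and matching it gives $p_{n-1}\ne0$. Choose $p_{n-2},\dots,p_2$ in turn to match the coefficients of $\bar w^{n-3},\dots,\bar w$, and put $p_1=0$. Finally choose $q_n$ to match the constant term.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The family is that of Proposition \ref{exist}. Write $\delta\cdot$ for multiplication of each variable by $\delta$ raised to its weight. By Proposition \ref{weights},
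\[
\Psi(\delta,\boldsymbol x,t)=\delta^{-n}(\phi,\bar\phi,\chi)(\delta\cdot\boldsymbol x,\,\delta\cdot t)
\]
is holomorphic across $\delta=0$, for $(\boldsymbol x,t)$ in any bounded set, and $\Psi(0,\boldsymbol x,0)=(w^n,\bar w^n,x_3)$. For complex $\boldsymbol x$ put $\|\boldsymbol x\|=\max(|w|,|\bar w|,|x_3|^{1/n})$. Choose a small $\delta_0>0$ and a neighbourhood $\mathcal V$ of $t=0$ such that, in the maximum norm,
\begin{equation}\label{rouche}
\bigl|\Psi(\delta,\boldsymbol x,t)-(w^n,\bar w^n,x_3)\bigr|<\tfrac12\qquad\text{for }0\le\delta\le\delta_0,\ \ \|\boldsymbol x\|=1,\ \ t\in\mathcal V .
\end{equation}
Let $U$ be a real ball about the origin inside the polydisc $\|\boldsymbol x\|<\delta_0$.

(i) Take $t$ from Lemma \ref{onto}, and let $(A_\varepsilon,\Phi_\varepsilon)$ have parameters $\varepsilon\cdot t$. The assertion is the convergence of $\Psi(\varepsilon,\cdot,t)$ to $\Psi(0,\cdot,t)$, with $\Gamma=\mathcal G(\cdot,t)$.

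(ii) If $\|\boldsymbol x\|=\delta\leq\delta_0$ and $(\varepsilon/\delta)\cdot t\in\mathcal V$, then \eqref{rouche} shows that $\Phi_\varepsilon(\boldsymbol x)\ne0$. So every zero in $U$ has $\|\boldsymbol x\|\le C\varepsilon$, with $C$ independent of $\varepsilon$. The limit map has zeros $(w_i,\Gamma(w_i))$, where $\FF(w_i)=0$, and its Jacobian at such a zero is that of $\FF$. Convergence in $C^1$ on compact sets gives the bijection and the nondegeneracy.

It remains to check that the frame is positively oriented. At $t=0$ the origin has index $n$ as a zero of $(\phi,\chi)$, by \eqref{rouche}. We show that it also has index $n$ as a zero of $\Phi$. Rotations about the $x_3$-axis act on the adjoint bundle of this monopole, preserving $\Phi$. On a sphere about the origin that avoids the zeros, the degree of $\Phi$ is half the Euler number of the plane bundle $\Phi^\perp$. This Euler number is determined by the weights of the circle action at the two poles. By \eqref{axis}, $\Phi\neq0$ on both open half-axes, so these weights do not depend on the sphere. Small and large spheres therefore give the same degree, $n$.

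(iii) By \eqref{rouche}, at $t=0$ the map $(\phi,\bar\phi,\chi)$ has degree $n^2$ on the boundary of the polydisc $\|\boldsymbol x\|\le\delta_0$. This persists for all small $t$, with $p_0$ now unrestricted. The zero set in the polydisc is a compact analytic set, hence finite, and each zero of a holomorphic map has positive index. So there are at most $n^2$ complex zeros, and in particular at most $n^2$ real ones. \qed

\section{Counting the Zeros}\label{counting}

\subsection{Proof of Theorem \ref{count}}
(i) We perturb Wilmshurst's example \cite{Wi}; the resulting count is the one in \cite{KLS} for these degrees. Put $d=n-1$, $\omega=e^{i\pi/4}$ and
\[
W(w)=\operatorname{Re}(\omega w^d)+i\operatorname{Im}\bigl(\omega(w-1)^d\bigr).
\]
Its holomorphic part $\frac\omega2(w^d+(w-1)^d)$ has degree $d$. Its antiholomorphic part is the conjugate of $\frac\omega2(w^d-(w-1)^d)$, of degree $n-2$. The real part of $W$ vanishes on the $d$ lines through $0$ whose angles satisfy $d\vartheta\equiv\pi/4\pmod\pi$. The imaginary part vanishes on the $d$ lines through $1$ with $d\vartheta\equiv-\pi/4\pmod\pi$. No two of these lines are parallel and none is the real axis. So $W$ has exactly $d^2$ zeros, all nondegenerate.

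Let $\FF=w^n+W/s$ with $s>0$ small. On a large fixed disc, $\FF$ has exactly $d^2$ zeros, all nondegenerate. Outside this disc $s\FF/w^d=sw+\omega+O(1/|w|)$, and rescaling by $s$ shows that there is exactly one more zero, also nondegenerate. Hence $\FF$ has $n^2-2n+2$ zeros. Their indices sum to $n$, so $(n-1)(n-2)/2$ of them are negative. Now apply Theorem \ref{main}(ii).

(ii) Let $p=p_{n-1}$ be small and nonzero, and let all other parameters vanish. Near the origin, $\chi=0$ is a graph $x_3=Z(w,\bar w,p,\bar p)$, where $Z$ is odd, has spin $0$, and has no terms of weight less than $n$. In particular $Z=0$ at $w=\bar w=0$. The restriction of $\phi$ to this graph is even and has spin $n$. So each of its monomials $w^a\bar w^bp^\alpha\bar p^\beta$ has $a-b\equiv n\pmod{2n-2}$. It follows that either $a+b\ge n$ or $(a,b)=(0,n-2)$. By Proposition \ref{weights} the coefficient of $\bar w^{n-2}$ is $cp^2+O(|p|^4)$ with $c\ne0$. The origin is therefore an isolated zero of index $-(n-2)$.

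(iii) Take $\FF=w^3-3w+2\bar w$, a well known extremal example for the bound of \cite{KS}. Its Jacobian is $9|w^2-1|^2-4$. This is positive at the five zeros $0$ and $\frac12(\pm\sqrt7\pm i)$, and negative at the two zeros $\pm1$. By that bound there are no others. Apply Theorem \ref{main}(ii) again. \qed

\subsection{An Example: charge 3}
Here $\Pi=\gamma^3+\pi^2\gamma$, $T_1=\gamma$, $T_2=\gamma^2+2\pi^2/3$ and $h_0=2/\pi^2$. Keeping only $p_2$ and $q_2$, Propositions \ref{hol} and \ref{antihol} give
\[
\FF=w^3+\frac{y_2\,q_2\,w-\pi^2S\,p_2^2\,\bar w}{2y_0},\qquad y_0=\frac{15-\pi^2}{90},\quad y_2=-\frac{3+\pi^2}6,
\]
where
\[
S=\sum_{c\ge2}\frac{(c^2-2/3)^2}{c^4(c^2-1)}=\frac{4\pi^2}{27}-\frac{2\pi^4}{405}-\frac{13}{36}.
\]
The central zero of $\FF$ is an anti-zero when $\pi^2S|p_2|^2>|y_2q_2|$. Near the axially symmetric monopole, this inequality is a trace of anti-zeros in the spectral curve of the kind asked for in \cite{S96}. For $q_2=0$ the curve has the twisted symmetry of \cite{HS}, and we find one anti-zero surrounded by four zeros. This is the pattern seen numerically for the tetrahedral monopole.

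\subsection{Remarks}
Charge $2$ gives a check on the formulae. There $h_0=8/\pi^2$ and $y_0=\frac12(1-\pi^2/12)$, so for the axially symmetric monopole $|\Phi|\sim(12/\pi^2-1)|w|^2$ in the plane $x_3=0$. This agrees with the expansion of Ward's formula \cite{W81}, recovered in \cite[\S13]{BE}.

Any harmonic polynomial of degrees $(n,n-2)$ with more nondegenerate zeros improves Theorem \ref{count}(i) at once. Our analysis is confined to monopoles near the axially symmetric one, and so it does not treat the Platonic monopoles themselves. Whether $n^2$ bounds the number of zeros of every charge $n$ monopole remains open.

\appendix
\section{Proof of Proposition \ref{exist}}\label{appA}
The curve has $n$ distinct branches over the annulus, so it has no multiple components. We have already checked {\bf H1} and the triviality of $L^2|_\CC$. At $t=0$ all of Hitchin's constraints hold \cite{H83}.

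\subsection{Reality}
The involution $\mathfrak J$ lifts to an antilinear isomorphism from $L$ to $L^{-1}$, and it lifts to $\mathcal O(n-1)$. Together with the trivialization of $L^2$, these give an antilinear automorphism of $L(n-1)|_\CC$ covering $\mathfrak J$. Its square is a nonzero real constant, and $L(n-1)$ is real when this constant is positive. Our trivialization is continuous in $t$, so the sign is the same as at $t=0$.

\subsection{The vanishing condition}
The curves $P=0$ form a proper flat family. By semicontinuity, the condition $H^0(\CC,L^s(n-2))=0$ is open in $(P,s)$. So for each $s_0>0$ it holds for $s\in[s_0,2-s_0]$ and all small $t$. Since $L^2|_\CC$ is trivial, it remains only to treat $0<|s|<s_0$, for one value of $s_0$ independent of small $t$.

The dilation $\eta\mapsto s\eta$ identifies $(\CC,L^s)$ with $(s\CC,L)$. As $s\to0$, the curve $s\CC$ tends to the multiple curve $\eta^n=0$, uniformly in $t$. By openness it suffices to show that $L(n-2)$ has no sections on this multiple curve.

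Expand a section as $u_\pm=\sum_{k\ge0}\zeta^{\pm k}u_{\pm,k}(\gamma)$, where $\deg u_{\pm,k}\le\min(k,n-1)$. The matching condition is
\[
u_{+,k}\equiv e^\gamma u_{-,n-2-k}\pmod{\gamma^n},
\]
with terms of negative index read as zero. If $k<0$ or $k>n-2$, both sides vanish. Otherwise $u_{+,k}-e^\gamma u_{-,n-2-k}$ vanishes to order $n$ at $\gamma=0$. It is also annihilated by $\partial_\gamma^{k+1}(\partial_\gamma-1)^{n-1-k}$, an operator of order $n$. So it is identically zero, which forces both polynomials to vanish. This proves {\bf H3}, and Theorem \ref{hitchin} applies. \qed

\section{Proof of Lemma \ref{nonzero}}\label{appB}
We have $2B=1+\tanh\gamma$ for even $n$ and $2B=1+\coth\gamma$ for odd $n$. Thus
\[
B=\tfrac12+\sum_{k\ \mathrm{odd},\ k\ge-1}B_k\gamma^k
\]
with rational $B_k$. These are nonzero for $k\ge1$, and $B_{-1}=\frac12$ when $n$ is odd. Put $a_j=[\gamma^j](\Pi T_{l-1})$ and $d_j=[\gamma^j]\Pi_l$. Since $\deg\Pi=n$ and $\deg\Pi_l=n-l$,
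\begin{equation}\label{ysum}
y_0=\sum_kB_k\,[\gamma^{n+1-k}]\Pi,\qquad y_l=\sum_kB_k\bigl(k\,a_{n-l+2-k}+d_{n-l+1-k}\bigr).
\end{equation}
The polynomials $\Pi$, $\Pi T_{l-1}$ and $\Pi_l$ are homogeneous in $(\gamma,\pi)$ with algebraic coefficients, of degrees $n$, $n+l-1$ and $n+l-2$. So the $k$-th terms of the two finite sums in \eqref{ysum} are algebraic multiples of $\pi^{k-1}$ and $\pi^{2l-3+k}$ respectively. As $\pi$ is transcendental, it suffices to find one nonzero term in each sum.

\emph{The cases $l=0,1$.} The term $k=1$ of $y_0$ is $B_1\ne0$. Since $\Pi_1=\Pi'$ and $T_0=1$, we have $y_1=(n+1)y_0$.

\emph{The case $n$ odd, $l\ge2$.} The term $k=-1$ is $-\frac12a_{n-l+3}$. Now $\Pi T_{l-1}$ is $\gamma^e$, with $e\le2$, times a product of factors $\gamma^2+\lambda^2$ with $\lambda>0$. So $a_j>0$ whenever $2\le j\le n+l-1$ and $j\equiv n+l-1\pmod2$. This includes $j=n-l+3$.

\emph{The case $n$ even, $l$ odd.} The term $k=n-l+2$ is $kB_k\Pi(0)T_{l-1}(0)$. Here $\Pi(0)\neq0$, and $T_{l-1}(0)\ne0$ because $T_{l-1}$ is even with simple zeros.

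\emph{The case $n$ and $l$ even.} Put $r=l-1$. The term $k=n-r$ is
\begin{equation}\label{last}
B_k\,\Pi(0)\Bigl(k\,T_r'(0)-\sum_{\nu\in\Lambda_0}\frac{T_r(\nu)}\nu\Bigr).
\end{equation}
Substitute $\gamma=i\pi z/2$ and $T_j(\gamma)=(i\pi/2)^ju_j(z)$. The points of $\Lambda_0$ become the odd integers $|z|\le n-1$, and the $u_j$ obey the discrete Chebyshev recurrence \cite{Ga}
\[
u_{j+1}=z\,u_j-\frac{j^2(n^2-j^2)}{4j^2-1}\,u_{j-1},\qquad u_0=1,\quad u_{-1}=0 .
\]
Their coefficients are thus $2$-adic integers. As $n$ is even, $u_{j+1}\equiv zu_j+ju_{j-1}\pmod2$. Taking $j$ odd gives $u_{2i}(0)\equiv1$ for all $i$. Taking $j=r-1$ then gives $u_r'(0)\equiv1$. The polynomial $u_r(z)/z$ is even, so its sum over the points $\pm1,\pm3,\dots,\pm(n-1)$ is divisible by $2$. Since $k$ is odd, the bracket in \eqref{last} is $(i\pi/2)^{r-1}$ times a $2$-adic unit, and so it is not zero. \qed

\begin{thebibliography}{99}
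\bibitem{BE} H.W. Braden and V.Z. Enolski, \emph{The charge 2 monopole via the ADHMN construction}, arXiv:1903.00694.
\bibitem{CFYG} E. Corrigan, D.B. Fairlie, R.G. Yates and P. Goddard, \emph{The construction of self-dual solutions to SU(2) gauge theory}, Commun. Math. Phys. 58 (1978), 223--240.
\bibitem{CG} E. Corrigan and P. Goddard, \emph{An $n$ monopole solution with $4n-1$ degrees of freedom}, Commun. Math. Phys. 80 (1981), 575--587.
\bibitem{Ga} W. Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press, 2004.
\bibitem{H82} N.J. Hitchin, \emph{Monopoles and geodesics}, Commun. Math. Phys. 83 (1982), 579--602.
\bibitem{H83} N.J. Hitchin, \emph{On the construction of monopoles}, Commun. Math. Phys. 89 (1983), 145--190.
\bibitem{HK} C.J. Houghton and S. Krusch, \emph{Folding in the Skyrme model}, arXiv:hep-th/0104222.
\bibitem{HS} C.J. Houghton and P.M. Sutcliffe, \emph{Monopole scattering with a twist}, Nucl. Phys. B464 (1996), 59--84.
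\bibitem{JT} A. Jaffe and C.H. Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, 1980.
\bibitem{KLS} D. Khavinson, S.-Y. Lee and A. Saez, \emph{Zeros of harmonic polynomials, critical lemniscates and caustics}, arXiv:1508.04439.
\bibitem{KS} D. Khavinson and G. \'Swi\c{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. 131 (2003), 409--414.
\bibitem{LS} S.-Y. Lee and A. Saez, \emph{Searching for the maximal valence of harmonic polynomials: a new example}, arXiv:1512.03793.
\bibitem{ORS} L. O'Raifeartaigh, S. Rouhani and L.P. Singh, \emph{Explicit solution of the Corrigan--Goddard conditions for $N$ monopoles for small values of the parameters}, Phys. Lett. B112 (1982).
\bibitem{PR} M.K. Prasad and P. Rossi, \emph{Construction of exact Yang--Mills--Higgs multimonopoles of arbitrary charge}, Phys. Rev. Lett. 46 (1981), 806--809.
\bibitem{SW} W. Sun and W. Wang, \emph{Bolognesi's conjecture for nonnegative-charge iterated magnetic bags}, arXiv:2611.34557.
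\bibitem{S96} P.M. Sutcliffe, \emph{Monopole zeros}, Phys. Lett. B376 (1996), 103--110.
\bibitem{S97} P.M. Sutcliffe, \emph{Cyclic monopoles}, arXiv:hep-th/9610030.
\bibitem{T} C.H. Taubes, \emph{Magnetic bag like solutions to the SU(2) monopole equations on $\mathbb R^3$}, arXiv:1302.5314.
\bibitem{W81} R.S. Ward, \emph{A Yang--Mills--Higgs monopole of charge 2}, Commun. Math. Phys. 79 (1981), 317--325.
\bibitem{Wi} A.S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. 126 (1998), 2077--2081.
\end{thebibliography}

\end{document}
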